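\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Necks in CPE metrics and Besse's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the critical point equation (CPE) and critical metrics of the volume functional. Both carry a function $f$ with
$$\nabla^2f=fE+(1-\epsilon f)g,$$
where $E$ is the traceless Ricci tensor. In dimension 3 we prove a pointwise bound for $E$ that needs no curvature hypothesis. It implies that a complete CPE metric of positive scalar curvature is Einstein unless the zero set of $f$ contains a strictly stable surface of constant mean curvature. Among complete metrics this alternative does occur, and the resulting constants are optimal. In every dimension we prove Besse's conjecture on all closed manifolds whose fundamental group is not virtually free.
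\end{abstract}

\maketitle

\section{Introduction}

A static space-time $-f^2dt^2+g$ filled with a perfect fluid is described on its time slice $(M^n,g)$, $n\ge3$, by the equation $fE=\nabla^2f-\frac1n(\Delta f)g$, where $E=Ric-\frac Rng$ (cf. \cite{KO,QY}). The fluid has constant density when the scalar curvature is a constant $R=n(n-1)\epsilon$. The Bianchi identity then makes $\Delta f+n\epsilon f$ constant. If this constant is zero, $(M,g)$ is a vacuum static space. Otherwise we may rescale $f$ so that
\begin{equation}\label{eq:main}
\nabla^2f=fE+(1-\epsilon f)g .
\end{equation}
Two variational problems lead to \eqref{eq:main}.

The first is to find the critical points of the total scalar curvature among metrics of unit volume and constant scalar curvature \cite{Besse}. In the form used by Qing and Yuan \cite{QY}, its Euler--Lagrange equation is the critical point equation
\begin{equation}\label{eq:cpe}
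\nabla^2f-\Big(Ric-\frac R{n-1}g\Big)f-\frac R{n(n-1)}g=0 .
\end{equation}
A complete metric of constant scalar curvature with a solution $f\not\equiv0$ of \eqref{eq:cpe} is called a CPE metric. If $f$ is constant, then $g$ is Einstein. If $M$ is closed and $f$ is not constant, the trace of \eqref{eq:cpe} shows that $R>0$. After scaling to $R=n(n-1)$, equation \eqref{eq:cpe} is \eqref{eq:main} with $\epsilon=1$.

\begin{conjecture}[\cite{Besse}]\label{conj}
A CPE metric on a closed manifold is Einstein.
\end{conjecture}

By Obata's theorem \cite{Obata}, this says that only round spheres admit non-constant solutions. The conjecture is known for locally conformally flat metrics \cite{Laf}, for harmonic curvature \cite{YCH}, for Bach flat metrics \cite{QY}, and when $f\geq0$ \cite{Hwang}. In dimension 3 it is also known when the complete divergence of the Cotton tensor vanishes \cite{QY}, when the sectional curvature \cite{Bal} or the Ricci curvature \cite{He} is nonnegative, and under pinching conditions on $E$ \cite{LY}. Each of these hypotheses is imposed at every point of $M$.

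The second problem is that of Miao and Tam \cite{MT1,MT2}, who consider the volume on metrics of fixed constant scalar curvature and fixed boundary metric (see also \cite{CEM}). A compact manifold with boundary and constant scalar curvature is called Miao--Tam critical if there is a smooth function $u$ with $u^{-1}(0)=\partial M$ and
$$-(\Delta u)g+\nabla^2u-u\,Ric=g .$$
Then $f=-(n-1)u$ solves \eqref{eq:main}, and here $\epsilon$ may have either sign or be zero. Geodesic balls in space forms are the basic examples, and one asks what distinguishes them from the others.

We study both problems one nodal region of $f$ at a time. In general dimensions we bound the diameter of these regions, and obtain a case of Conjecture \ref{conj} with no hypothesis on $g$ or $f$.

\begin{thm}\label{thm:pi1}
Conjecture \ref{conj} holds on every closed manifold whose fundamental group is not virtually free.
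\end{thm}

This applies, for example, to $S^k\times N$ when $k\ge2$ and $N$ is a closed aspherical manifold of dimension at least 2.

Our main results are in dimension 3. Let $\Omega$ be a compact nodal region of $f$ and $p=\max_{\partial\Omega}|\nabla f|^2$. We prove that every solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:intro-est}
2\Big(1+\frac fp\Big)f^2E\ \le\ \big(p-|\nabla f|^2-\epsilon f^2+2f\big)\,g\qquad\text{on }\Omega .
\end{equation}
The trace of \eqref{eq:intro-est} is the familiar gradient estimate. The full inequality is much stronger: on vectors tangent to the level sets of $f$, its two sides agree to third order along the part of $\partial\Omega$ where $|\nabla f|^2=p$, and the fourth order terms control the Jacobi operator of the boundary.

We say that a closed two-sided surface $\Sigma$ of constant mean curvature, with unit normal $\nu$ and second fundamental form $A$, is \emph{strictly stable} if
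$$\int_\Sigma|\nabla\varphi|^2-\big(Ric(\nu,\nu)+|A|^2\big)\varphi^2>0\qquad\text{for all }\varphi\not\equiv0 .$$
No volume constraint is imposed on $\varphi$. If $\Sigma$ is also totally umbilic, we call it a \emph{neck}.

\begin{thm}\label{thm:cpe}
Let $(M^3,g)$ be a complete orientable CPE metric with $R=6$. If $g$ is not Einstein, then some component $\Sigma$ of $f^{-1}(0)$ is a neck. This neck is a sphere of positive curvature, $|\nabla f|$ is constant on it, and
\begin{equation}\label{eq:area}
\big(1+|\nabla f|^{-2}\big)|\Sigma|<\frac{4\pi}3,\qquad \int_\Sigma Ric(\nabla f,\nabla f)<-2|\Sigma| .
\end{equation}
\end{thm}

\begin{cor}\label{cor:cpe}
Conjecture \ref{conj} holds for closed orientable 3-manifolds that contain no strictly stable sphere of constant mean curvature. With $R=6$, it also holds whenever $Ric(\nabla f,\nabla f)\ge-2$ on the single level set $f^{-1}(0)$.
\end{cor}

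The corollary contains the three-dimensional CPE theorems of \cite{Bal,He} quoted above, and Theorem \ref{thm:cpe} improves two of the pinching theorems of \cite{LY} (Remark \ref{rem:pinch}). Non-Einstein complete CPE metrics exist, and they show that both constants in \eqref{eq:area} are optimal (Remark \ref{rem:sharp}). For the volume functional we obtain the following.

\begin{thm}\label{thm:mt}
Let $(M^3,g)$ be Miao--Tam critical, with scalar curvature of any sign. Either $(M,g)$ is a geodesic ball in a simply connected space form, or every component of $\partial M$ whose mean curvature has the least absolute value is a neck. In particular, geodesic balls are the only examples whose boundary is connected and not strictly stable.
\end{thm}

For connected boundary and $R\ge0$, the area estimate of \cite{BDRR} has the constant $4\pi$, attained by geodesic balls. The constant $\frac{4\pi}3$ appears for vacuum static spaces in the work of Ambrozio \cite{Amb}, who used the Einstein 4-manifold associated with such a space. That construction does not give an Einstein metric for solutions of \eqref{eq:main}.

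We do not prove Conjecture \ref{conj} in full, even in dimension 3, where it remains to exclude closed CPE manifolds with necks. We expect this to need a different idea. Equation \eqref{eq:main} approaches the vacuum static equation when $f$ is large, and the latter has solutions with several necks and no spherical symmetry \cite{DGSW,LR}.

Section 2 describes the nodal regions and recalls the gradient estimate. Section 3 contains the diameter bound and the proof of Theorem \ref{thm:pi1}. In Section 4 we prove \eqref{eq:intro-est}, expand it at the boundary, and deduce Theorems \ref{thm:cpe} and \ref{thm:mt}.

\section{Preliminaries}

In this section we collect the elementary consequences of \eqref{eq:main}. All of them are essentially known (cf. \cite{Hwang,MT1,BDRR}, and \cite{BGH} for the vacuum case). Manifolds are connected and $R=n(n-1)\epsilon$ is constant, so $\dv E=0$. The trace of \eqref{eq:main} is $\Delta f=n(1-\epsilon f)$.

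\begin{lemma}\label{lem:zero}
Let $f$ solve \eqref{eq:main}. A zero of $f$ at which $\nabla f=0$ is a nondegenerate local minimum, hence an isolated zero. The remaining zeros, which we call regular, form a properly embedded hypersurface. On each of its components $k=|\nabla f|$ is constant, and the second fundamental form for $\nu=\nabla f/k$ is $A=g/k$.
\end{lemma}

\begin{proof}
At every zero $\nabla^2f=g$. This gives the first two claims and the formula for $A$. For $X$ tangent to the hypersurface it gives $X|\nabla f|^2=2\langle X,\nabla f\rangle=0$.
\end{proof}

A \emph{nodal region} $\Omega$ is the closure of a component of the complement of the regular zeros. It is a smooth manifold whose boundary, possibly empty, consists of the regular zeros that it contains. The set
$$\Omega^*=\{x\in\Omega: f(x)\ne0\}$$
is the interior of $\Omega$ with a discrete set removed. So $\Omega^*$ is connected and dense, and $f$ does not change sign on $\Omega$. A Miao--Tam critical manifold is a single nodal region, because its boundary points are not isolated zeros.

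Define
$$P=|\nabla f|^2+\epsilon f^2-2f .$$
Equation \eqref{eq:main} and $\dv E=0$ give
\begin{equation}\label{eq:P}
\nabla P=2fE(\nabla f),\qquad \dv\big(E(\nabla f)\big)=f|E|^2,
\end{equation}
and therefore
\begin{equation}\label{eq:DP}
\tfrac12\Delta P=f^2|E|^2+E(\nabla f,\nabla f).
\end{equation}

\begin{prop}\label{prop:grad}
Let $\Omega$ be a compact nodal region. If $\partial\Omega=\emptyset$, then $E\equiv0$. Otherwise let $p=\max_{\partial\Omega}|\nabla f|^2$. Then
$$P\le p\quad\text{and}\quad f\ge-p\qquad\text{on }\Omega,$$
and if $P=p$ at some point of $\Omega^*$, then $E\equiv0$ on $\Omega$.
\end{prop}

\begin{proof}
If there is no boundary, \eqref{eq:P} gives $\int_\Omega f|E|^2=0$, so $E\equiv0$. Suppose $\partial\Omega\neq\emptyset$. At the zeros of $f$ we have $P=|\nabla f|^2\le p$, while on $\Omega^*$
$$\Delta P-f^{-1}\langle\nabla f,\nabla P\rangle=2f^2|E|^2\ge0 .$$
If $P$ attains its maximum in $\Omega^*$, the strong maximum principle makes it constant, and then $E\equiv0$. This proves the claims about $P$. At a negative minimum of $f$ we have $\nabla f=0$ and $1-\epsilon f=\frac1n\Delta f\ge0$. Hence $p\ge P=-f(2-\epsilon f)\ge-f$ there.
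\end{proof}

\section{General dimensions}

In this section we show that the nodal regions of a complete CPE metric with $R>0$ are compact. We run Myers' argument in a conformal metric, an idea that we take from Shen and Ye \cite{SY}. The conformal factor $|f|^{-2/n}$ works for both signs of $f$.

\begin{lemma}\label{lem:myers}
Let $f$ solve \eqref{eq:main} with $\epsilon=1$. A minimizing geodesic of $\hat g=|f|^{-2/n}g$ in $\Omega^*$ has $g$-length at most
$$D_n=\pi\sqrt{\frac{4n+8}{4n-1}} .$$
\end{lemma}

\begin{proof}
Write $|f|=e^{-n\omega}$, so that $\hat g=e^{2\omega}g$. The traceless part of \eqref{eq:main} reads
$$E=-n\nabla^2\omega+n^2d\omega\otimes d\omega+(\Delta\omega-n|\nabla\omega|^2)g .$$
We insert $Ric=E+(n-1)g$ in the conformal change formula
$$\widehat{Ric}=Ric-(n-2)(\nabla^2\omega-d\omega\otimes d\omega)-\big(\Delta\omega+(n-2)|\nabla\omega|^2\big)g$$
and find
$$\widehat{Ric}=(n-1)\big(g-2\nabla^2\omega+(n+2)d\omega\otimes d\omega-2|\nabla\omega|^2g\big).$$
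Parametrize the geodesic by $g$-arclength on $(0,l)$, with unit tangent $\tau$. The geodesic equation is $\nabla_\tau\tau=\nabla\omega-\omega'\tau$. Thus $\nabla^2\omega(\tau,\tau)=\omega''-|\nabla\omega|^2+\omega'^2$, and
$$\widehat{Ric}(\tau,\tau)=(n-1)(1-2\omega''+n\omega'^2).$$
The second variation of $\hat g$-length now gives
$$\int_0^le^{-\omega}\big(\chi'^2-(1-2\omega''+n\omega'^2)\chi^2\big)\ge0\qquad\text{for }\chi\in C_c^\infty(0,l).$$
Put $\chi=e^{\omega/2}\varphi$ and integrate the term with $\omega''$ by parts. Then
$$\int_0^l\varphi^2\le\int_0^l\Big(\varphi'^2-3\omega'\varphi\varphi'-(n-\tfrac14)\omega'^2\varphi^2\Big)\le\Big(1+\frac9{4n-1}\Big)\int_0^l\varphi'^2 .$$
Since $\varphi$ is arbitrary, $l\le D_n$.
\end{proof}

To use the lemma we have to keep minimizing curves away from the zeros of $f$.

\begin{thm}\label{thm:diam}
Let $(M^n,g)$ be a complete CPE metric with $R=n(n-1)$. Every nodal region is compact and has intrinsic diameter at most $D_n$.
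\end{thm}

\begin{proof}
With its intrinsic distance, a nodal region $\Omega$ is a complete, locally compact length space, so its closed balls are compact. Let $x\in\Omega^*$ and suppose that some point of $\Omega^*$ is at distance greater than $L>0$ from $x$. It suffices to show that $L\le D_n$.

We minimize $\mathcal L(\gamma)=\int_\gamma|f|^{-1/n}$ among rectifiable curves in the closed ball of radius $L$ about $x$ that join $x$ to a point at distance $L$. The infimum is finite because $\Omega^*$ is connected. On the ball the weight is lower semicontinuous and has a positive lower bound. So there is a unit speed minimizer $\gamma:[0,l]\to\Omega$. It has $l\ge L$, and $\gamma([0,l))$ lies in the open ball. We claim that $f(\gamma(t_0))\neq0$ for $0<t_0<l$.

Suppose first that $\gamma(t_0)\in\partial\Omega$. Near this point, use $v=|f|$ and its gradient lines to write $g=|\nabla f|^{-2}dv^2+g_v$. The metrics $v^{-2/n}g_v$ decrease in $v$ for small $v$. Since $\mathcal L(\gamma)<\infty$, there are $t_1<t_0<t_2$, as close to $t_0$ as we like, at which $v\circ\gamma>0$. Let $\delta$ be the smaller of these two values. Replacing the coordinate $v$ of $\gamma$ by $\max(v,\delta)$ on $[t_1,t_2]$ strictly lowers $\mathcal L$, a contradiction.

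Suppose next that $\gamma(t_0)$ is an isolated zero. Then $f=(\frac12+o(1))\rho^2$, where $\rho$ is the distance to it. Up to a constant and a factor $1+o(1)$, the metric $\hat g$ is the cone over a round sphere of radius $\beta=1-\frac2n$, with radial coordinate $\varrho=\rho^\beta/\beta$. In this cone, a curve through the vertex between two points at radius $\varrho$ has length at least $2\varrho$. The same points are joined, within radius $\varrho$, by a curve of length at most $2\varrho\sin(\beta\pi/2)$. For small $\varrho$ this again contradicts minimality.

So $\gamma|_{[0,l)}$ is a minimizing $\hat g$-geodesic in $\Omega^*$, and Lemma \ref{lem:myers} gives $L\le l\le D_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
Suppose that a closed manifold $M$ carries a non-Einstein CPE metric. We may assume $R=n(n-1)$. Lift $g$ and $f$ to the universal cover $\tilde M$. Form the graph whose vertices are the nodal regions of $\tilde M$ and whose edges are the components of the set of regular zeros. Each such component separates the simply connected manifold $\tilde M$, so the graph is a tree.

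The group $\pi_1(M)$ acts on this tree with finite quotient, since $M$ is compact. It inverts no edge, since it preserves the sign of $f$. The nodal regions are compact by Theorem \ref{thm:diam}, so the vertex stabilizers are finite. Hence $\pi_1(M)$ is the fundamental group of a finite graph of finite groups. Such a group has a free subgroup of finite index \cite[I.5.4 and II.2.6]{Serre}.
\end{proof}

\section{In dimension 3}

From now on $n=3$, so the curvature tensor is determined by the Schouten tensor $E+\frac\epsilon2g$. Commuting derivatives in \eqref{eq:main} gives the formula of \cite{KO,QY} for the Cotton tensor:
\begin{equation}\label{eq:cotton}
f(E_{jk,i}-E_{ik,j})=2(f_jE_{ik}-f_iE_{jk})+f^l(E_{jl}g_{ik}-E_{il}g_{jk}).
\end{equation}
We use it in the following form.

\begin{lemma}\label{lem:codazzi}
The tensor $T=f^2E+\frac12Pg$ is a Codazzi tensor. That is, $T_{ijk}=\nabla_kT_{ij}$ is totally symmetric.
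\end{lemma}

\begin{proof}
By \eqref{eq:P},
$$T_{jki}-T_{ikj}=f^2(E_{jk,i}-E_{ik,j})+2f(f_iE_{jk}-f_jE_{ik})+ff^l(E_{il}g_{jk}-E_{jl}g_{ik}).$$
This vanishes by \eqref{eq:cotton}.
\end{proof}

At a given point choose an orthonormal basis $e_1,e_2,e_3$ of eigenvectors of $E$, with eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$. Put $d_j=\lambda_1-\lambda_j\ge0$. Since $\tr E=0$,
\begin{equation}\label{eq:alg}
d_2+d_3=3\lambda_1,\qquad d_2d_3=2\lambda_1^2+\lambda_2\lambda_3,\qquad |E|^2=6\lambda_1^2-2d_2d_3 .
\end{equation}

\begin{lemma}\label{lem:simons}
At a point where $f\ne0$,
$$(\Delta T)_{11}=\frac3f\sum_kT_{11k}f_k-6\lambda_1f_1^2+3f\lambda_1+2f^2d_2d_3 .$$
\end{lemma}

\begin{proof}
We have $\tr T=\frac32P$ and $T_{11}-T_{jj}=f^2d_j$. The sectional curvatures are $K_{12}=\epsilon-\lambda_3$ and $K_{13}=\epsilon-\lambda_2$. So the Simons identity for Codazzi tensors (see \cite{CY}) gives
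$$(\Delta T)_{11}=(\tr T)_{11}+\sum_{j\ge2}K_{1j}(T_{11}-T_{jj})=\tfrac32P_{11}+f^2(3\epsilon\lambda_1+\lambda_1^2+2\lambda_2\lambda_3).$$
By \eqref{eq:P}, $\frac12P_i=f^{-1}(T_{ik}-\frac12Pg_{ik})f^k$. Differentiating this, and using Lemma \ref{lem:codazzi} and \eqref{eq:main}, we get
$$\tfrac12P_{11}=\frac1f\sum_kT_{11k}f_k-2\lambda_1f_1^2+f\lambda_1(f\lambda_1+1-\epsilon f).$$
The lemma follows from \eqref{eq:alg}.
\end{proof}

Where $f<0$, the term $3f\lambda_1$ has the wrong sign for a maximum principle for $T$. The factor $1+f/p$ in \eqref{eq:intro-est} compensates for it. We use Hamilton's maximum principle for tensors \cite{Ham}, choosing the first derivatives of the test vector field as Andrews does in \cite{And}.

\begin{thm}\label{thm:est}
Let $\Omega^3$ be a compact nodal region with $\partial\Omega\ne\emptyset$, and let $p=\max_{\partial\Omega}|\nabla f|^2$. Then \eqref{eq:intro-est} holds on $\Omega$.
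\end{thm}

\begin{proof}
For $t>p$ put $\theta=1+f/t$ and $\eta=1-\theta=-f/t$, and define
$$Z=\theta f^2E+\tfrac12(P-t)g=\theta T+\tfrac12(\eta P-t)g .$$
By Proposition \ref{prop:grad}, $\theta>0$ and $P<t$. We show that $Z$ is negative definite for every $t>p$. The theorem follows on letting $t\to p$.

The claim is true for large $t$. Suppose it fails, and take the largest $t>p$ for which it does. Then $Z\le0$ on $\Omega$, and $Z$ has a null vector at some point $x$. At $x$ we have $Z(e_1,\cdot)=0$ and
\begin{equation}\label{eq:touch}
2\theta f^2\lambda_1=t-P>0,\qquad Z_{jj}=-\theta f^2d_j .
\end{equation}
In particular $\lambda_1>0$ and $f\ne0$, so $\eta\neq0$ and $x$ is an interior point. We compute at $x$.

\emph{First derivatives.} Since $\theta_k=-\eta f_k/f$ and $P_k=2f\lambda_kf_k$,
$$Z_{ij,k}=\theta T_{ijk}+\eta ff_k(\lambda_k-\lambda_i)\delta_{ij}.$$
Extend $e_1$ to a vector field $X$ near $x$ such that, at $x$,
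$$\nabla_1X=\frac{\eta}{\theta f}(f_2e_2+f_3e_3),\qquad \nabla_2X=\frac{f_1}fe_2,\qquad\nabla_3X=\frac{f_1}fe_3 .$$
The function $Z(X,X)$ has a local maximum at $x$. Hence $Z_{11,k}=0$, that is,
\begin{equation}\label{eq:first}
\theta T_{11k}=\eta ff_kd_k .
\end{equation}
In particular $T_{111}=0$, and so
\begin{equation}\label{eq:trace}
T_{122}+T_{133}=\tfrac32P_1=3f\lambda_1f_1 .
\end{equation}

\emph{Second derivatives.} At the maximum,
\begin{equation}\label{eq:second}
0\ge(\Delta Z)_{11}+4\sum_k(\nabla_kZ)(e_1,\nabla_kX)+2\sum_kZ(\nabla_kX,\nabla_kX).
\end{equation}
Put $S=\sum_kd_kf_k^2=\lambda_1|\nabla f|^2-E(\nabla f,\nabla f)$. For $j\ge2$ we have $Z_{1j,k}=\theta T_{1jk}$. By Lemma \ref{lem:codazzi} and \eqref{eq:touch}--\eqref{eq:trace}, the two sums in \eqref{eq:second} contribute
\begin{equation}\label{eq:extra}
\Big(\frac{4\eta^2}\theta S+12\theta\lambda_1f_1^2\Big)-\Big(\frac{2\eta^2}\theta S+6\theta\lambda_1f_1^2\Big)=\frac{2\eta^2}\theta S+6\theta\lambda_1f_1^2 .
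\end{equation}
By the product rule, $(\Delta Z)_{11}$ is the sum of the following four terms, which we evaluate with Lemma \ref{lem:simons}, \eqref{eq:first} and \eqref{eq:DP}:
\begin{align*}
\theta(\Delta T)_{11}&=3\eta S-6\theta\lambda_1f_1^2+3\theta f\lambda_1+2\theta f^2d_2d_3,\\
2\sum_k\theta_k\big(T_{11k}-\tfrac12P_k\big)&=-\frac{2\eta^2}\theta S+2\eta E(\nabla f,\nabla f),\\
(\Delta\theta)f^2\lambda_1&=-3\eta\lambda_1(f-\epsilon f^2),\\
\tfrac12\eta\Delta P&=\eta f^2|E|^2+\eta E(\nabla f,\nabla f).
\end{align*}
When we add these to \eqref{eq:extra}, all dependence on the direction of $\nabla f$ cancels. Inequality \eqref{eq:second} becomes
$$0\ge3\lambda_1\big[\theta f+\eta(|\nabla f|^2+\epsilon f^2-f)\big]+2\theta f^2d_2d_3+\eta f^2|E|^2 .$$
The bracket equals $f+\eta P=\eta(P-t)$, which is $-2\eta\theta f^2\lambda_1$ by \eqref{eq:touch}. Dividing by $f^2$ and using \eqref{eq:alg}, we obtain
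$$0\ge6\eta^2\lambda_1^2+2(1-2\eta)d_2d_3=\tfrac23\eta^2(d_2-d_3)^2+\tfrac23(4\eta^2-6\eta+3)d_2d_3 .$$
But $\eta\ne0$, the polynomial $4\eta^2-6\eta+3$ is positive, and $d_2,d_3$ are nonnegative and not both zero. So the right side is positive, a contradiction.
\end{proof}

We now read off what the estimate says at the boundary.

\begin{prop}\label{prop:bdry}
Let $\Omega^3$ be a compact nodal region on which $E\not\equiv0$, and let $\Sigma$ be a component of $\partial\Omega$ on which $|\nabla f|^2=p$. Put $K_0=\epsilon+1/p$. Along $\Sigma$ the tensor $E$ has eigenvalues $\zeta_0,\zeta_0,-2\zeta_0$, where $\zeta_0>0$ and the last eigenvector is $\nu$. The function $y=\zeta_0^{-1/3}$ satisfies
\begin{equation}\label{eq:hess}
\nabla^2_\Sigma y+(K_0-\zeta_0)\,y\,g_\Sigma\le0,
\end{equation}
and $\Sigma$ is a neck.
\end{prop}

\begin{proof}
Let $W=|\nabla f|^2$, $\nu=\nabla f/\sqrt W$ and $k=\sqrt p$. The flow of $\partial_s=\nabla f/W$ gives coordinates on a collar of $\Sigma$ in $\Omega$ in which $s=f$. The sign of $s$ is fixed and plays no role. We write $O(s^m)$ for $s^m$ times a quantity that is smooth up to $\Sigma$. The connection of the level sets is $\bar\nabla$, and the indices $a,b,c$ are tangent to them. Let
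$$\zeta=-\tfrac12E(\nu,\nu),\qquad \zeta_0=\zeta|_\Sigma,\qquad E(\nabla f)=-2\zeta\nabla f+V,$$
so that $V$ is tangent to the level sets. Let $U$ be the traceless part of the tangential block $(T_{ab})$.

With $\theta=1+s/p$, Theorem \ref{thm:est} says that $Z=\theta s^2E+\frac12(P-p)g\le0$. Put $F=\theta s^2\zeta+\frac12(P-p)$. The components of $Z$ are
\begin{equation}\label{eq:Z}
Z_{ab}=F\delta_{ab}+\theta U_{ab},\qquad Z_{a\nu}=\frac{\theta s^2V_a}{\sqrt W},\qquad Z_{\nu\nu}=F-3\theta s^2\zeta .
\end{equation}
In particular $F\le0$. By \eqref{eq:P}, $P_s=-4s\zeta$ and $\bar\nabla W=\bar\nabla P=2sV$. Hence
\begin{equation}\label{eq:PV}
P=p-2s^2\zeta_0+O(s^3),\qquad V=-s\bar\nabla\zeta_0+O(s^2),\qquad \nabla_\nu\nu=\frac{sV}W=O(s^2).
\end{equation}

\emph{Step 1: $\zeta_0>0$.} The function $Q=\theta^2(p-P)/s^2$ equals $2\zeta_0$ on $\Sigma$, and
$$sQ_s=\frac{\theta^2}{s^2}\Big(4s^2\zeta-\frac{2(p-P)}\theta\Big)=\frac{4\theta F}{s^2}\le0 .$$
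So $Q\le2\zeta_0$ along each flow line. Since $E\not\equiv0$, Proposition \ref{prop:grad} gives $Q>0$ for $s\ne0$. Thus $\zeta_0>0$.

\emph{Step 2: expansion of $U$.} Use an orthonormal tangential frame with $\langle\nabla_\nu e_a,e_b\rangle=0$. Let $\alpha_b=T_{\nu b}=-s^3k^{-1}\bar\nabla_b\zeta_0+O(s^4)$. The Codazzi equation $T_{ab\nu}=T_{\nu ba}$ and \eqref{eq:PV} give
$$\sqrt W\,\partial_sT_{ab}=\bar\nabla_a\alpha_b-\sum_cA_{ac}\big(U_{cb}+3s^2\zeta\delta_{cb}\big)+O(s^5).$$
Here $\sqrt WA_{ab}=(1-\epsilon s+s\zeta)\delta_{ab}+U_{ab}/s$ by \eqref{eq:main}. The square of $U$ is a multiple of the identity. So the traceless symmetric part, denoted by a circle, is
$$\sqrt W\,\partial_sU=-\frac{s^3}k(\nabla_\Sigma^2\zeta_0)^\circ-\frac{1-\epsilon s+4s\zeta}{\sqrt W}\,U+O(s^4).$$
As $U=0$ on $\Sigma$, we conclude that
\begin{equation}\label{eq:U}
U=-\frac{s^4}{4p}(\nabla_\Sigma^2\zeta_0)^\circ+O(s^5).
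\end{equation}
The traceless part of $(E_{ab})$ is $U/s^2$. Thus \eqref{eq:PV} and \eqref{eq:U} give the stated form of $E$ on $\Sigma$, and
$$\sigma:=|E|^2-6\zeta^2=\frac{|U|^2}{s^4}+\frac{2|V|^2}W=O(s^2).$$

\emph{Step 3: expansion of $F$.} From $P_s=-4s\zeta$ we get
\begin{equation}\label{eq:Fs}
F_s=s^2\Big(\theta\zeta_s+\frac{3\zeta}p\Big)=\frac{s^2}{\theta^2}\,\partial_s(\theta^3\zeta).
\end{equation}
In particular $F=O(s^3)$. The second identity in \eqref{eq:P} reads
$$W\zeta_s=-3\zeta(1-\epsilon s+s\zeta)+\tfrac12(\dv V-s\sigma).$$
We insert this in \eqref{eq:Fs} and use $W=p+2s-\epsilon s^2+2F-2\theta s^2\zeta$. The result is the exact identity
\begin{equation}\label{eq:exact}
\frac{WF_s}{s^2}=3s\zeta\big(K_0-\theta(2\theta-1)\zeta\big)+\frac{6\zeta F}p+\frac\theta2(\dv V-s\sigma).
\end{equation}
By \eqref{eq:PV}, $\dv V=\sum_a\bar\nabla_aV_a-\langle V,\nabla_\nu\nu\rangle=-s\Delta_\Sigma\zeta_0+O(s^2)$. Therefore
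\begin{equation}\label{eq:F}
F=\frac{s^4}{4p}\Big(3\zeta_0(K_0-\zeta_0)-\tfrac12\Delta_\Sigma\zeta_0\Big)+O(s^5).
\end{equation}

\emph{Step 4: proof of \eqref{eq:hess}.} Let $e$ be a unit tangential vector field and let $\mu\in\mathbb R$. We evaluate $Z\le0$ on $e-\mu sk^{-1}\nu$, using \eqref{eq:Z}, \eqref{eq:PV}, \eqref{eq:U} and \eqref{eq:F}. We multiply by $4p/s^4$ and let $s\to0$:
$$3\zeta_0(K_0-\zeta_0)-\nabla_\Sigma^2\zeta_0(e,e)+8\mu\,e(\zeta_0)-12\mu^2\zeta_0\le0 .$$
The choice $\mu=e(\zeta_0)/(3\zeta_0)$ gives
$$\nabla_\Sigma^2\zeta_0-\frac4{3\zeta_0}d\zeta_0\otimes d\zeta_0\ge3\zeta_0(K_0-\zeta_0)g_\Sigma .$$
Multiplication by $-\frac13\zeta_0^{-4/3}$ turns this into \eqref{eq:hess}.

\emph{Step 5: strict stability.} By Lemma \ref{lem:zero}, $\Sigma$ is totally umbilic with constant mean curvature. That lemma and the Gauss equation give
\begin{equation}\label{eq:gauss}
K_\Sigma=K_0+2\zeta_0,\qquad Ric(\nu,\nu)+|A|^2=2(K_0-\zeta_0)=3K_0-K_\Sigma .
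\end{equation}
So the trace of \eqref{eq:hess} is exactly $Jy\le0$, where $J=\Delta_\Sigma+Ric(\nu,\nu)+|A|^2$ is the Jacobi operator. If $Jy\not\equiv0$, pairing with a positive first eigenfunction shows that the first eigenvalue of $-J$ is positive, and we are done.

Suppose that $Jy\equiv0$. Then equality holds in \eqref{eq:hess}, so $\nabla_\Sigma y$ is a conformal vector field. By the Kazdan--Warner identity, $\int_\Sigma Y(K_\Sigma)=0$ for every conformal vector field $Y$ on a closed surface \cite{BE}. Since $K_\Sigma=K_0+2y^{-3}$, the function $y$ is constant. Then $Jy=0$ gives $\zeta_0\equiv K_0>0$.

In this case $F$ and $U$ are $O(s^5)$, and \eqref{eq:Fs} gives $\zeta=K_0\theta^{-3}+O(s^3)$. Hence $P$ is a function of $s$ up to $O(s^5)$. It follows that $V=O(s^4)$ and $\dv V-s\sigma=O(s^4)$. Moreover
$$K_0-\theta(2\theta-1)\zeta=K_0\frac{(\theta-1)^2}{\theta^2}+O(s^3)=\frac{K_0s^2}{p^2}+O(s^3).$$
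Now \eqref{eq:exact} yields $F=K_0^2s^6/(2p^3)+O(s^7)$, which contradicts $F\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpe} and Corollary \ref{cor:cpe}]
If $g$ is not Einstein, then $E\not\equiv0$ on some nodal region $\Omega$. This region is compact by Theorem \ref{thm:diam}, and its boundary is not empty by Proposition \ref{prop:grad}. Proposition \ref{prop:bdry} provides a neck $\Sigma\subset\partial\Omega$. Here $K_0=1+|\nabla f|^{-2}$, so $K_\Sigma>0$ by \eqref{eq:gauss}. As $\Sigma$ is two-sided and $M$ is orientable, $\Sigma$ is a sphere. Strict stability with $\varphi=1$, together with \eqref{eq:gauss} and the Gauss--Bonnet theorem, gives
$$3K_0|\Sigma|-4\pi=\int_\Sigma\big(Ric(\nu,\nu)+2|\nabla f|^{-2}\big)<0 .$$
This is \eqref{eq:area}. A closed non-Einstein CPE metric can be scaled to have $R=6$, so the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mt}]
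A compact connected Miao--Tam critical manifold that is Einstein is a geodesic ball in a simply connected space form \cite[Theorem 1.1]{MT2}. Otherwise Proposition \ref{prop:bdry} applies with $\Omega=M$. By Lemma \ref{lem:zero} the mean curvature of a boundary component has absolute value $2/|\nabla f|$, which is least exactly where $|\nabla f|^2=p$.
\end{proof}

\begin{remark}\label{rem:pinch}
On the neck of Theorem \ref{thm:cpe} we have $|E|^2=6\zeta_0^2$ and $\tr E^3=-6\zeta_0^3$, and the mean value of $\zeta_0$ exceeds $K_0>1$. So Conjecture \ref{conj} holds in dimension 3 if $|E|^2\le\frac{R^2}6$, or if $\tr E^3\ge-\frac R6|E|^2$, along $f^{-1}(0)$. In \cite{LY} these inequalities are assumed on all of $M$, with the constants $\frac{R^2}{24}$ and $\frac R{12}$.
\end{remark}

\begin{remark}\label{rem:sharp}
The warped products of \cite{Kob,MT2} show that Theorem \ref{thm:cpe} is sharp. For $0<a<3^{-3/2}$ let $r(t)>0$ be a non-constant periodic solution of
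$$r''+r=ar^{-2},\qquad r'^2+r^2+2ar^{-1}=1 .$$
The metric $dt^2+r^2g_{S^2}$ on $\mathbb R\times S^2$ is complete and has $R=6$. It is not Einstein, since $E$ has eigenvalues $ar^{-3},ar^{-3},-2ar^{-3}$. For $f=f(t)$, equation \eqref{eq:main} is the system
$$f''+(1+2ar^{-3})f=1,\qquad r'f'-r''f-r=0 .$$
By the first equation, the left side of the second is constant, and we can choose the initial data to make it zero. So these are complete CPE metrics, and the alternative in Theorem \ref{thm:cpe} cannot be removed.

On every zero sphere $\Sigma$ we have $|\nabla f|^{-1}=|r'|/r$. As $a\to3^{-3/2}$, we have $r\to3^{-1/2}$ and $r'\to0$, so
$$\big(1+|\nabla f|^{-2}\big)|\Sigma|=4\pi(r^2+r'^2)\longrightarrow\frac{4\pi}3$$
uniformly over the zero spheres. Hence the first constant in \eqref{eq:area} cannot be lowered. The second inequality in \eqref{eq:area} is the first one rewritten by the Gauss--Bonnet theorem, and it is optimal in the same sense: the mean value of $Ric(\nu,\nu)+2|\nabla f|^{-2}$ tends to zero uniformly over the zero spheres.
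\end{remark}

\end{document}
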